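\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nb}{\bar n}

\begin{document}

\title{Cooling a mechanical resonator at the entropy limit by three-pulse measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze how fast a mechanical resonator can be cooled by repeated read-out of a two-level probe and a feedback force. A read-out can at best halve the thermal energy. We show that one extra pulse in the Ramsey sequence is enough to attain this rate asymptotically: $N$ read-outs multiply the mean energy of a hot resonator by at most $21(N+2)^2\,2^{-N}$, without postselection. The factor per pair of read-outs thus tends to $1/4$, compared with $0.632$ for modular-variable cooling. Ordinary Ramsey sequences with fixed timing cannot go below $2^{-4/3}$ per pair asymptotically, whatever the feedback. We also prove that any fixed ground-state fidelity is reached from a thermal occupation $\nb$ with $\log_2\nb+O(1)$ read-outs, which is optimal up to the additive constant.
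\end{abstract}

\maketitle

\section{Introduction}

Mechanical resonators serve as force sensors, as transducers between other quantum systems, and as test objects for quantum mechanics at large masses. Most uses in the quantum regime start from the motional ground state, while a low-frequency mode may hold millions of thermal quanta. The entropy can be removed by measurement and feedback, as has been demonstrated with continuous optical detection \cite{rossi}. When the detector is a two-level system, each read-out supplies at most one bit, and one may ask how many read-outs are needed.

Bergenfeldt and M\o lmer \cite{bm} proposed to probe a cantilever by Ramsey measurements on a Cooper-pair box. In their simulations, 160 measurements with feedback took a mode with about a hundred quanta close to its ground state. Heralded versions need fewer measurements but succeed only for particular records \cite{rao}, and almost deterministic schemes have also been studied \cite{yan}. Weak conditional displacements and qubit resets have been used to cool a microwave cavity \cite{sivak}. With arbitrarily long pulse sequences this coupling gives universal control \cite{eickbusch}, so the question is what short sequences can do. The best deterministic result known to us is that of de Neeve \emph{et al.} \cite{deneeve}. They optimized one Ramsey measurement of each quadrature and obtained an energy reduction by $1-1/e\approx0.632$, against the limit $1/4$ set by entropy, and they left the closing of this gap to future work. Their factor is derived for a single round acting on a thermal state. Repeated rounds leave population behind at high energy.

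In this article we close the gap in the rate per read-out, with three pulses per measurement and with all high-energy population included. Several ingredients are borrowed. We read a quadrature from its least significant digit upwards, as in iterative phase estimation \cite{griffiths,dobsicek}. That method has been applied to the narrowing of spin baths \cite{giedke,cappellaro}, and a related digit expansion transfers oscillator states to qubits \cite{hastrup}. With one Ramsey measurement per digit it only halves the variance of the measured quadrature per digit \cite{cappellaro}, which corresponds to an energy factor $1/2$ per pair of read-outs. We replace the Ramsey fringe by the four-coefficient wavelet filter of Daubechies \cite{daubechies}. Its realization by pulses is an instance of the lattice factorization of filter banks \cite{vaidyanathan} and of quantum signal processing \cite{low,sinanan}. What we add is the resulting cooling protocol, the bounds on its performance including back-action, and the proof that two pulses do not suffice. All results are analytical.

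Sec.~II describes the system. Sec.~III introduces the measurements and the entropy limit. In Sec.~IV we derive the cooling rates with three and with two pulses. In Sec.~V we continue to the ground state and bound the effect of a thermal reservoir. Sec.~VI contains our conclusions.

\section{The system}

As in Ref.~\cite{bm}, a mode of frequency $\omega$ is coupled to two charge states of a Cooper-pair box,
\begin{equation}
H=\hbar\omega\,\hat a^\dagger\hat a+E_c\delta n\,\sigma_z+\lambda(\hat a+\hat a^\dagger)\sigma_z .
\end{equation}
Pulses on the box and read-outs of $\sigma_z$ are taken to be instantaneous and perfect. After each read-out the box is returned to $\sigma_z=1$. A feedback force can displace the oscillator in phase space. The coupling $\lambda$ is set by the cantilever voltage, and we assume that it can be switched on and off.

We write $\hat a=(x+ip)/\sqrt2$ and use the interaction picture with respect to the first two terms of $H$. The coupling is then $\sqrt2\lambda\sigma_zx_{\omega t}$, with $x_\vartheta=x\cos\vartheta+p\sin\vartheta$. Its commutator at two times is a number. An interaction window of length $\tau\le\pi/\omega$, centered at time $\vartheta/\omega$, therefore gives exactly
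\begin{equation}
U=\exp(-ik\sigma_zx_\vartheta),\qquad k=\frac{2\sqrt2\,\lambda}{\hbar\omega}\sin\frac{\omega\tau}{2},
\label{window}
\end{equation}
up to a global phase. The timing selects the quadrature, and the length selects the strength $k$. We shall need $k\le\pi$, which the value $\lambda=1.5\hbar\omega$ of Ref.~\cite{bm} provides.

The oscillator starts in a thermal state with mean occupation $\nb=1/(e^\beta-1)$, where $\beta=\hbar\omega/k_BT$. Each quadrature is then Gaussian with standard deviation $x_T=(\nb+1/2)^{1/2}$. The final occupation $\av n=(\av{x^2}+\av{p^2}-1)/2$ and the final ground-state population $P_0$ are always averaged over all measurement records. The letters $c$ and $C$ denote positive numerical constants, which may change from line to line.

\section{Measurements}

For a given $x$, a window on the $x$ quadrature rotates the Bloch vector of the box about the $z$ axis by $\theta=2kx$. Our pulses are rotations about the $y$ axis, specified by their angles on the Bloch sphere. The Ramsey, or two-pulse, measurement consists of a $\pi/2$ pulse, a window and a $-\pi/2$ pulse. It gives $\sigma_z=1$ with probability
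\begin{equation}
W_2(\theta)=1-y,\qquad y=\sin^2(\theta/2).
\end{equation}
The three-pulse measurement is the sequence
\begin{equation}
\frac{\pi}{2}\ \text{pulse},\quad\text{window }k,\quad-\frac{2\pi}{3}\ \text{pulse},\quad\text{window }2k,\quad\frac{\pi}{6}\ \text{pulse},
\label{sequence}
\end{equation}
with both windows on the same quadrature. After the second pulse the Bloch vector is $(-\frac12\cos\theta,\ \sin\theta,\ \frac{\sqrt3}{2}\cos\theta)$. The second window turns its first component into $\cos^3\theta-\frac32\cos\theta$. The last pulse then gives $\av{\sigma_z}=(3\cos\theta-\cos^3\theta)/2$, so that
\begin{equation}
W_3(\theta)=(1-y)^2(1+2y).
\end{equation}
This is the Daubechies filter. It is also the response of a majority vote among three Ramsey measurements, obtained here from a single read-out. Both responses satisfy $W(\theta)+W(\theta-\pi)=1$.

Consider any series of such measurements of $x$, with feedback displacements along $x$. We use three properties, which hold equally with $x$ and $p$ interchanged.

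(i) Each measurement operator is a function of $x$ followed by a translation. The distribution of $x$ therefore evolves exactly as that of a classical variable.

(ii) Let $B$ bound the sum of all window strengths. The functions in (i) are linear combinations of $e^{i\kappa x}$ with $|\kappa|\le B$, so they cannot connect $|p|\le t$ to $|p|>t+B$. Hence the final probability of $|p|>t+B$ is at most the initial probability of $|p|>t$. It follows that the final average of any increasing function of $|p|$ is at most the initial average of that function of $|p|+B$.

(iii) In a two-pulse measurement the last pulse drops out when we sum over outcomes. The distribution of $p$ thus receives an independent kick $\pm k$, with equal probabilities.

The entropy limit follows from a standard counting of eigenvalues. A protocol with $N$ read-outs and arbitrary unitary control between them has at most $2^N$ measurement operators $M_r$. Let $\Pi_j$ project on the lowest $j$ levels. The operator $\sum_rM_r^\dagger\Pi_jM_r$ lies between 0 and 1 and has rank at most $j2^N$. Its thermal average is at most the sum of the $j2^N$ largest thermal populations, which is $1-e^{-j2^N\beta}$. Taking $j=1$ gives the first of the bounds
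\begin{equation}
P_0\le\frac{2^N}{\nb+1},\qquad
\av n+\tfrac12\ \ge\ \tfrac12\coth(2^{N-1}\beta)\ \ge\ 2^{-N}\bigl(\nb+\tfrac12\bigr).
\label{limit}
\end{equation}
The second follows from $\av n=\sum_{j\ge1}\Pr(n\ge j)$ and the concavity of $\tanh$ on the positive axis.

\section{Cooling rates}

\subsection{Three pulses}

We choose a resolution $d$ and a number of levels $m$, and put $L_j=2^jd$ and $L=L_m$. An estimate of $x$ is built up from $\xi_0=-(L-d)/2$. At level $j=1,\dots,m$ we measure with $k=\pi/L_j$, the oscillator having been displaced by $-\xi_{j-1}$ in total. In terms of the original position, the angle is $\theta=2\pi(x-\xi_{j-1})/L_j$. We set $\xi_j=\xi_{j-1}$ for the outcome $\sigma_z=1$, and $\xi_j=\xi_{j-1}+L_j/2$ otherwise. The final position is $x-\xi_m$, and $|\xi_m|<L/2$.

We call this procedure a cascade. The protocol is a cascade on $x$ followed by a cascade on $p$, with $N=2m$ read-outs in all. Each feedback step depends only on the latest outcome. It can therefore also be made by a conditional displacement and a reset, as in Ref.~\cite{deneeve}.

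By (i) we may analyze a cascade at fixed $x$. Let $u_j$ be $2\pi(x-\xi_j)/L_j$ reduced to $(-\pi,\pi]$, and let $y_j=\sin^2(u_j/2)$. The two outcomes at level $j+1$ lead to $u_{j+1}=u_j/2$ and to $u_{j+1}=u_j/2\pm\pi$, each with probability $W(u_{j+1})$. We call the second possibility a jump. The corresponding values $a$ and $b$ of $y_{j+1}$ obey
\begin{equation}
a\le\tfrac12,\qquad a+b=1,\qquad 4ab=y_j .
\label{ab}
\end{equation}
With two pulses their probabilities are $b$ and $a$, so that $\E[y_{j+1}|y_j]=y_j/2$. With three pulses the probabilities are $b^2(1+2a)$ and $a^2(1+2b)$, and we find
\begin{equation}
\E[y_{j+1}|y_j]=\frac{y_j+y_j^2}{4},\qquad \E[y_{j+1}^2|y_j]=\frac{y_j^2}{4}.
\end{equation}
Recursions of this kind also determine the smoothness of wavelets \cite{eirola}. By induction,
\begin{equation}
\E[y_{j+t}|y_j]=4^{-t}(y_j+ty_j^2)\le(t+1)4^{-t}.
\label{decay}
\end{equation}

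If $|x|\le L/4$, then $|x-\xi_m|\le3L/4$. Since $z/\sin z$ increases on $(0,\pi)$, this gives
\begin{equation}
(x-\xi_m)^2\le\tfrac98L^2y_m .
\label{unwrap}
\end{equation}
If $|x|>L/4$, then $|x-\xi_m|\le3|x|$. For every $x$ we thus have
\begin{equation}
\E(x-\xi_m)^2\le\tfrac98(m+1)d^2+9x^2\,\mathbf 1_{|x|>L/4}.
\label{mse}
\end{equation}

The window strengths in a cascade add up to less than $B=3\pi/d$. We take $m\ge2$ and $L=8x_T\sqrt{m+1}$, and suppose that $B\le x_T$. The first term in Eq.~\eqref{mse} is then $72(m+1)^2x_T^24^{-m}$.

In averaging the second term we may, by (ii), replace $|x|$ by $x_T(|Z|+1)$ for either cascade, where $Z$ is a standard normal variable. Put $z_0=\sqrt{3m}>2$. Then $L/4\ge x_T(1+z_0)$, and the average is at most
\begin{equation}
\tfrac{81}{4}x_T^2\,\E[Z^2;|Z|>z_0]\le\tfrac{81}{4}x_T^2\,z_0e^{-z_0^2/2}\le45\,x_T^24^{-m}.
\end{equation}
Here we used $\E[Z^2;|Z|>z_0]\le\sqrt{2/\pi}\,(z_0+1/z_0)e^{-z_0^2/2}$ and $\sqrt{3m}\,(4e^{-3/2})^m<2.21$.

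Each cascade therefore leaves its own quadrature with a root-mean-square value below $A=9(m+1)x_T2^{-m}$. By (ii), the second cascade raises that of $x$ by at most $B$. Hence
\begin{equation}
2\av n+1\le(A+B)^2+A^2 .
\label{general}
\end{equation}
When $2^m\le x_T$ we have $B<0.69$ and $A\ge27$, and the right-hand side is below $2.06A^2$. We arrive at our main result: for every even $N$ with $4\le N\le\log_2(\nb+\frac12)$,
\begin{equation}
\boxed{\ 2^{-N}\ \le\ \frac{\av n+1/2}{\nb+1/2}\ \le\ 21\,(N+2)^2\,2^{-N}.\ }
\label{main}
\end{equation}
The lower bound is Eq.~\eqref{limit} and holds for all protocols. The energy factor per pair of read-outs, taken over the complete sequence, thus tends to the optimal value $1/4$.

From $N=20$ on, the upper bound lies below $0.632^{N/2}$, the value one would get if the single-round factor of Ref.~\cite{deneeve} persisted in every round. For $\nb=10^7$ and $N=32$ we have $A<7.39$ and $B<5.93$, and Eq.~\eqref{general} guarantees $\av n<116$. The extrapolated factor $0.632$ would leave about $6500$ quanta.

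\subsection{Two pulses}

We now show that the third pulse is needed. Consider $N$ measurements, each made of a $\pi/2$ pulse, one window and a final pulse. The strengths and quadrature angles of the windows are arbitrary but fixed in advance. The final pulses and the feedback displacements may depend in any way on earlier outcomes. The measurement schemes of Refs.~\cite{bm,deneeve} and the two-pulse cascade are of this type. We claim that, for all $\nb$ and $N$,
\begin{equation}
\av n+\tfrac12\ \ge\ c\,2^{-2N/3}\bigl(\nb+\tfrac12\bigr).
\label{nogo}
\end{equation}
The asymptotic factor per pair is thus at least $2^{-4/3}\approx0.397$.

We may imagine a fresh qubit for each measurement. Moving a displacement past a later window only rotates that qubit about $z$, and the rotation can be absorbed in its final pulse. The protocol is therefore equivalent to applying all the windows, then measuring the qubits projectively, and then displacing the oscillator once. We purify the thermal state to a two-mode squeezed state, with auxiliary quadratures $x',p'$, and let $\Psi$ be the total state after the windows. Then
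\begin{equation}
2\av n+1=\|(x-\hat\xi)\Psi\|^2+\|(p-\hat\zeta)\Psi\|^2,
\end{equation}
where the Hermitian operators $\hat\xi,\hat\zeta$ act on the qubits and represent the final displacement.

The observables $w=(x-x',\,p+p')$ commute. Initially they are independent Gaussian variables of variance $\eta^2=(\sqrt{\nb+1}-\sqrt{\nb})^2\le1/(2\nb+1)$. Each of the $2^N$ equally likely $\sigma_z$ configurations displaces the oscillator by a definite vector. In the state $\Psi$ the density of $w$ is thus
\begin{equation}
f(w)=2^{-N}\eta^{-2}g(w/\eta),\qquad g(w)=\sum_{i=1}^{2^N}\frac{e^{-|w-v_i|^2/2}}{2\pi},
\end{equation}
for some points $v_i$ in the plane.

For a smooth real function $F$ of compact support, $[F(w),p-\hat\zeta]=i\partial_1F$. The Cauchy--Schwarz inequality gives $|\int F\partial_1f|\le2(\int F^2f)^{1/2}\|(p-\hat\zeta)\Psi\|$. Optimizing over $F$, we get $\int(\partial_1f)^2/f\le4\|(p-\hat\zeta)\Psi\|^2$. The same argument applies to $x$ and $w_2$, and so
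\begin{equation}
\av n+\tfrac12\ge2^{-N}\bigl(\nb+\tfrac12\bigr)D,\qquad D=\int|\nabla\sqrt g|^2=\frac14\int\frac{|\nabla g|^2}{g}.
\end{equation}

It remains to prove that $D\ge c\,2^{N/3}$, wherever the points $v_i$ lie. Put $g_0=e^{-2}/2\pi$. Where $g<g_0$, every $v_i$ is at a distance greater than 2. The Laplacian multiplies each Gaussian by $|w-v_i|^2-2$, so $\nabla^2g\ge2g$ in this region. Integration by parts gives
\begin{equation}
\int_{g\le g_0/2}g\ \le\ \int\Bigl(1-\frac g{g_0}\Bigr)_+\nabla^2g\ =\ \frac1{g_0}\int_{g<g_0}|\nabla g|^2\ \le\ 4D .
\label{low}
\end{equation}
Let $h=\sqrt g$ and $h_0=\sqrt{g_0/8}$. By Eq.~\eqref{low}, the region $h_0<h\le2h_0$ has area at most $4D/h_0^2$. Let $S$ be the area of the region $h>2h_0$.

We apply the planar Sobolev inequality $\|F\|_2\le\|\nabla F\|_1$ twice, each time followed by Cauchy--Schwarz. For $F=\min\{(h-h_0)_+,h_0\}$ it gives $h_0\sqrt S\le2D/h_0$. For $F=(h-2h_0)_+$ it gives $\|F\|_2^2\le SD$. Consequently
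\begin{equation}
2^N=\int h^2\le4D+8h_0^2S+2SD\le C(D+D^2+D^3).
\end{equation}
Since $2^N\ge1$, this implies $D\ge c\,2^{N/3}$ and proves Eq.~\eqref{nogo}.

\section{Feedback cooling to the ground state}

The cascades alone are limited by their back-action. We now add a stage of weak Ramsey measurements and prove two statements, valid for all $\nb$ and all $0<\epsilon<1$. With two-pulse measurements only,
\begin{equation}
P_0\ge1-\epsilon\quad\text{is reached with}\quad N\le\log_2(\nb+1)+C\epsilon^{-1/2}.
\label{fid}
\end{equation}
With three-pulse measurements in the cascades,
\begin{equation}
\av n\le\epsilon\quad\text{is reached with}\quad N\le\log_2(\nb+1)+C\ln\ln(\nb+3)+C\epsilon^{-1/2}.
\label{en}
\end{equation}
By Eq.~\eqref{limit}, either task requires $N\ge\log_2(\nb+1)+\log_2(1-\epsilon)$. There is no conflict between Eqs.~\eqref{fid} and \eqref{nogo}. At fixed $\epsilon$ they show that the two-pulse protocol leaves a mean occupation of at least order $\nb^{1/3}$, carried by its small excited fraction.

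Throughout this section $\ell$ is a large integer, eventually chosen of order $\epsilon^{-1/24}$.

\subsection{Confining the oscillator}

We use cascades with $d=1$. As in Ref.~\cite{dobsicek}, the lowest digits are measured repeatedly: each of the first $J$ levels is decided by the majority of $K$ two-pulse measurements. We take $K=20q+1$ with $q=125$, making no attempt to keep constants small. If $J\ge m$, all levels are decided by majority, and the error terms containing $J$ below are absent. The strengths in a cascade add up to at most $B=K\pi$, and we take $\ell\ge2B$.

At a majority level, the Chernoff bound limits the jump probability to $(4ab)^{K/2}=y_j^{K/2}$. It follows that
\begin{equation}
\E[y_{j+1}^q|y_j]\le(3y_j/4)^q .
\label{major}
\end{equation}
Indeed, if $a\ge1/3$, Eq.~\eqref{ab} gives $a\le b\le3y_j/4$. If $a<1/3$, it gives $a\le3y_j/8$ and $y_j<8/9$. Since $(8/9)^9<3/8$, the average is then at most $a^q+y_j^{K/2}\le2(3y_j/8)^q$.

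Fix $|x|\le L/4$. Let $I$ be the last of the first $J$ levels at which a jump occurs, with $I=0$ if there is none. As $(3/4)^q<2^{-50}$, Eq.~\eqref{major} gives $\Pr(I=i)\le\E\,y_{i-1}^q\le C2^{-50i}$ for $i\ge1$. Until the next jump $u_j$ is halved at each level, so $y_j\le3\cdot4^{I-j}$. If there is no further jump, Eq.~\eqref{unwrap} gives $|x-\xi_m|\le2^{I+1}$.

At a level $j+1>J$, the jump probability is $a\le y_j$ with two pulses, and $a^2(1+2b)\le y_j^2$ with three. Averaging over $I$, we find that the first jump beyond $J$ occurs at this level with probability at most $C4^{-j}$ and $C16^{-j}$, respectively. In the three-pulse case, Eqs.~\eqref{decay} and \eqref{unwrap} bound the mean squared error after such a jump by $Cm4^j$. Summing over $j\ge J$, we get
\begin{align}
\Pr(|x-\xi_m|>\ell/2)&\le C(\ell^{-50}+4^{-J})&&\text{(two pulses)},\\
\E[(x-\xi_m)^2;|x-\xi_m|>\ell/2]&\le C(\ell^{-48}+m4^{-J})&&\text{(three pulses)}.
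\end{align}

We choose the smallest $m$ with $2^m\ge4(z_0x_T+B)$. With two pulses we take $z_0=\ell$ and the smallest $J$ with $4^J\ge\ell^{48}$. By (ii), the input to either cascade then lies outside $[-L/4,L/4]$ with probability at most $e^{-\ell^2/2}$. With three pulses we take $z_0=2\ell\ln(\nb+3)$ and the smallest $J$ with $4^J\ge m\ell^{48}$. Such inputs then add at most $Cx_T^2e^{-z_0^2/4}\le Ce^{-\ell}$ to the mean squared error.

Finally we apply (ii) to the back-action of the second cascade. After both cascades, each quadrature $X=x,p$ satisfies
\begin{equation}
\Pr(|X|>\ell)\le C\ell^{-48}\ \ \text{(two pulses)},\qquad
\E[X^2;|X|>\ell]\le C\ell^{-48}\ \ \text{(three pulses)}.
\label{confined}
\end{equation}
At most $2m+2KJ$ read-outs have been used. This is at most $\log_2(\nb+1)+C\ln\ell$, with a further $C\ln\ln(\nb+3)$ in the three-pulse case.

\subsection{Weak measurements}

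A weak round is of the type used in Ref.~\cite{deneeve}. We make a two-pulse measurement of $x$ with the fringe shifted by $\pi/2$, so that the outcome $s=\pm1$ has probability $(1+s\sin2kx)/2$, and we displace $x$ by $-sk$. We then do the same for $p$. The rounds are labelled $j=\ell^4,\dots,\ell^{12}-1$, and round $j$ has $k^2=1/j$.

By (i) and (iii), the distributions of $x$ and $p$ follow two separate classical Markov chains. For $x$ the feedback precedes the random kick, and for $p$ it follows the kick. The change in one round is $\Delta\in\{0,\pm2k\}$, with
\begin{align}
\E[\Delta|x]&=-k\sin2kx,&\E[\Delta^2|x]&=2k^2,\nonumber\\
\E[\Delta|p]&=-k\cos(2k^2)\sin2kp,&\E[\Delta^2|p]&=2k^2\bigl[1-\sin(2k^2)\cos2kp\bigr].
\label{steps}
\end{align}
Let $\mu_r=\E X^r$ for either chain before round $j$, and let a prime denote the value after that round. We shall show that
\begin{equation}
\mu_r\le C\ell^r\ \text{initially, for even }r\le36,\quad\text{implies}\quad\mu_2^x+\mu_2^p\le1+C\ell^{-24}\ \text{at the end}.
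\label{weak}
\end{equation}

We use one elementary fact repeatedly. For fixed $\nu>\kappa\ge0$, and for $j\ge j_1\ge\nu$,
\begin{equation}
z_{j+1}\le\Bigl(1-\frac\nu j\Bigr)z_j+Cj^{-1-\kappa}\quad\text{implies}\quad z_j\le Cj^{-\kappa}+(z_{j_1})_+\Bigl(\frac{j_1}{j}\Bigr)^\nu .
\label{rec}
\end{equation}
It follows by iteration, since $\prod_{i=j_1}^{j-1}(1-\nu/i)\le(j_1/j)^\nu$.

The feedback is not restoring at large $|X|$, so we first bound the high moments. Write $\E[\Delta|X]=-2k^2XG(2kX)$. For both chains $G\ge-1/4$ everywhere, and $G(u)\ge3/4$ for $|u|\le1$. For even $r$, the binomial expansion gives
\begin{equation}
\mu_r'\le\mu_r-\frac{2r}{j}\,\E[X^rG(2kX)]+\frac Cj(1+\mu_{r-2}).
\label{binom}
\end{equation}
We claim that $\E(kX)^r=\mu_rj^{-r/2}\le C\ell^{-r}$ in all rounds. This is true at $j=\ell^4$. Suppose it holds in all rounds for $r-2$. Using $G\ge-1/4$ and $1+r/2j\le(1+1/j)^{r/2}$, we see that $\mu_rj^{-r/2}$ grows by at most $C\ell^{2-r}j^{-2}$ per round. These increments add up to at most $C\ell^{-2-r}$, which proves the claim.

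Next we insert $G(u)\ge3/4-u^{30}$ in Eq.~\eqref{binom} with $r=6$. We have $\E[X^6(kX)^{30}]=j^3\,\E(kX)^{36}\le C$, because $j\le\ell^{12}$. The term $C\mu_4$ is at most $\mu_6$ plus a constant. Hence $\mu_6'\le(1-8/j)\mu_6+C/j$, and Eq.~\eqref{rec} gives $\mu_6\le C$ for $j\ge\ell^5$.

With $\mu_6$ bounded, we can expand the trigonometric functions in Eq.~\eqref{steps} with controlled remainders. Using $\Delta^3=4k^2\Delta$, we obtain
\begin{align}
\mu_2'&=(1-4k^2)\mu_2+2k^2+\tfrac83k^4\mu_4-4\iota k^4+O(k^6),\label{m2}\\
\mu_4'&=(1-8k^2)\mu_4+12k^2\mu_2+O(k^4),\label{m4}
\end{align}
where $\iota=0$ for $x$ and $\iota=1$ for $p$. Equations \eqref{m2} and \eqref{rec}, with $j_1=\ell^5$, give $\mu_2\le\frac12+C/j$ for $j\ge\ell^7$. Equations \eqref{m4} and \eqref{rec}, with $j_1=\ell^7$, then give $\mu_4\le\frac34+C/j$ for $j\ge\ell^8$.

For $\mathcal E=\mu_2^x+\mu_2^p-1$ the heating of order $k^4$ now cancels. Adding Eq.~\eqref{m2} for the two chains, we have for $j\ge\ell^8$
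\begin{equation}
\mathcal E'=(1-4k^2)\mathcal E+\tfrac83k^4\bigl(\mu_4^x+\mu_4^p-\tfrac32\bigr)+O(k^6)\le\Bigl(1-\frac4j\Bigr)\mathcal E+\frac C{j^3}.
\end{equation}
At $j=\ell^8$ we know that $\mathcal E\le C\ell^{-8}$. A last use of Eq.~\eqref{rec} gives $\mathcal E\le C\ell^{-24}$ at $j=\ell^{12}$. This proves Eq.~\eqref{weak}, for any pair of initial distributions with the stated moments.

To obtain Eq.~\eqref{en}, we split each distribution in Eq.~\eqref{confined} at $|X|=\ell$. Equation \eqref{weak} applies to the two inner parts, once they are normalized. In the outer parts, $|X|$ grows by at most $\sum_j2k\le4\ell^6$, and hence by at most a factor $5\ell^5$. These parts contribute at most $C\ell^{-38}$ to the final second moments. Thus $\av n\le C\ell^{-24}$.

To obtain Eq.~\eqref{fid}, let $\rho$ be the state after the two-pulse cascades. Take a smooth function $0\le\chi\le1$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\Lambda=\chi(p/\ell)\chi(x/\ell)$. By Eq.~\eqref{confined}, the Hilbert--Schmidt norm of $(1-\Lambda)\sqrt\rho$ is at most $C\ell^{-24}$. The normalized state $\tilde\rho\propto\Lambda\rho\Lambda^\dagger$ is therefore within trace distance $C\ell^{-24}$ of $\rho$. It has $|p|\le2\ell$, and commuting $x^r$ through $\chi(p/\ell)$ shows that $\|x^r\Lambda\|\le C\ell^r$ for each fixed $r$. By Eq.~\eqref{weak}, the weak rounds take $\tilde\rho$ to a state with $1-P_0\le\av n\le C\ell^{-24}$. They cannot increase the trace distance, so $1-P_0\le C\ell^{-24}$ also for $\rho$.

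In both cases we choose the smallest admissible $\ell$ with $C\ell^{-24}\le\epsilon$. The weak rounds then use fewer than $2\ell^{12}\le C\epsilon^{-1/2}$ read-outs, and Eqs.~\eqref{fid} and \eqref{en} follow.

\subsection{The environment}

We finally include the reservoir of Ref.~\cite{bm} in the two-pulse protocol of Eq.~\eqref{fid}. It adds the term
\begin{equation}
\mathcal L\rho=\gamma(\nb+1)\mathcal D[\hat a]\rho+\gamma\nb\,\mathcal D[\hat a^\dagger]\rho,\qquad
\mathcal D[O]\rho=O\rho O^\dagger-\tfrac12\{O^\dagger O,\rho\},
\end{equation}
to the master equation. As in Sec.~IV\,B, we replace the intermediate displacements by phase shifts of the box and apply one displacement at the end, which we treat as instantaneous.

The thermal state is a mixture of coherent states $\ket\alpha$ with mean $|\alpha|^2$ equal to $\nb$. Fix $\alpha$ and put $\hat c=\hat a-\alpha$. In terms of $\hat c$, the operator $\mathcal L$ keeps its form, apart from an added term $\frac\gamma2[\alpha^*\hat c-\alpha\hat c^\dagger,\rho]$. Without the reservoir, the oscillator averaged over records is at all times in the state $\ket\alpha$ displaced by independent symmetric kicks. Hence
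\begin{equation}
\av{(\hat c^\dagger\hat c+1)^2}^{1/2}\le C\Bigl(1+\sum k^2\Bigr)\le C\ln(2/\epsilon).
\end{equation}
By Cauchy--Schwarz, the ideal joint state of oscillator, box and record then satisfies $\|\mathcal L\rho\|_1\le C\gamma(\nb+1+|\alpha|)\ln(2/\epsilon)$. By Duhamel's formula, the time integral of this quantity bounds the trace distance between the damped and the ideal final states. Averaging over $\alpha$, we find for a protocol of duration $t$
\begin{equation}
P_0\ge1-\epsilon-C\gamma(\nb+1)\,t\ln(2/\epsilon).
\end{equation}
Each measurement takes a bounded number of oscillation periods. At fixed $\epsilon$ and large $\nb$, a quality factor large compared with $\nb\ln\nb$ is therefore sufficient.

\section{Conclusion}

We have shown that a resonator can be cooled at the rate allowed by entropy, asymptotically a factor of two in mean energy per read-out, with the three-pulse sequence \eqref{sequence} and a feedback force. Ramsey sequences with fixed timing cannot reach this rate. With weak measurements added, the number of read-outs needed for a given ground-state fidelity is $\log_2\nb$, up to a constant that does not depend on the temperature. Only the operation \eqref{window} is used, so the results also apply to trapped ions and microwave cavities.

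The bounds \eqref{general} and \eqref{main} are explicit. The constants of Sec.~V are very large, and those results should be read as scaling laws. We have not shown that the term $\epsilon^{-1/2}$ is optimal, and Eq.~\eqref{nogo} does not cover windows whose strengths or quadrature angles depend on earlier outcomes. We have also assumed perfect read-out. An error probability $p_e$ per read-out lowers $P_0$ by at most $Np_e$, but a single wrong digit can cause a large displacement. Protecting the mean energy against such errors requires redundant measurements, and their minimal number remains to be determined.

\end{document}
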